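\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{An elementary proof of the uniqueness of strongly outer
$\Z^N$-actions on UHF algebras of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Matui's theorem that
a UHF algebra of infinite type carries only one strongly outer $\Z^N$-action
up to strong cocycle conjugacy.
The conjugacy is built from products of $6^N$ unitaries,
each obtained by spreading the flip of a matrix algebra over a Rohlin tower.
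The proof uses no induction on $N$, no $K$-theory
and no classification theorem.
\end{abstract}

\section{Introduction}

A countable amenable group has only one outer action
on the AFD II$_1$ factor up to cocycle conjugacy \cite{O}.
For $C^*$-algebras such uniqueness is exceptional,
and it is usually proved with substantial machinery.
The purpose of this paper is to prove one such theorem from first principles:
any two strongly outer $\Z^N$-actions on a UHF algebra of infinite type
are strongly cocycle conjugate (Theorem \ref{main}).

A. Kishimoto \cite{K95} settled the case $N=1$.
T. Katsura and H. Matui \cite{KM} obtained cocycle conjugacy for $N=2$,
using the Rohlin type theorem of H. Nakamura \cite{N}.
The theorem for general $N$ is due to H. Matui \cite{M}.
His proof is an induction on $N$.
It relies on the classification of the crossed products,
the OrderExt invariant, a homotopy lemma,
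the Evans--Kishimoto intertwining and a computation in $KK$-theory.

Two other approaches are known, and both cover more groups and more algebras.
G. Szab\'o \cite{Sz3} treated strongly self-absorbing $C^*$-algebras
and a class of groups containing $\Z^N$.
He constructs commuting Rohlin towers from Ocneanu's theorem,
equivariant property (SI) and a presentation of dimension drop algebras.
He then shows that any two strongly outer actions
absorb each other tensorially.
The absorption theorem \cite[Theorem A]{Sz2} used there
requires the absorbed action to be semi-strongly self-absorbing,
and this property is established along the way,
one extension by $\Z$ at a time.
Recently E. Gardella \cite{G} obtained cocycle conjugacy
for all torsion-free amenable groups
by means of equivariant $KK$-theory.

We keep Szab\'o's outline, namely commuting towers followed by
mutual absorption.
The simplification comes from Lemma \ref{flip},
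which writes down the unitaries that absorb an \emph{arbitrary} action $\beta$
on a UHF algebra $B$.
To each tower we attach its own central copy of $B$
and a unitary which turns slowly, as one moves into the tower,
from $1$ to a flip between a large matrix subalgebra of $B$ and its copy.
We multiply these unitaries.
At every point at least one factor is a full flip,
and it moves the elements under consideration
into the central sequence algebra.
The later factors commute with the result and leave it there.
Thus nothing has to be matched where towers overlap.
We need no equivariant flip for $\beta$, no model action
and no cohomology vanishing, and all $N$ generators are handled at once.

Homotopies of the flip have been used before to patch embeddings
over Rohlin towers, for trivial $\beta$ in \cite{HW,HSWW}
and for semi-strongly self-absorbing $\beta$ in \cite{Sz2}.
As far as we know, multiplying the flips themselves is new.
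The remaining steps are direct proofs, for UHF algebras, of known facts,
and we name their sources as they occur.
No result of the cited papers is assumed.

Section 2 fixes notation and proves three standard facts
about central sequences.
In Section 3 we construct commuting Rohlin towers
from the definition of strong outerness (Theorem \ref{Rohlin}).
In Section 4 we prove the absorption theorem (Theorem \ref{absorb})
and deduce the uniqueness (Theorem \ref{main}).

\section{Preliminaries}

Let $\xi_1,\dots,\xi_N$ be the standard generators of $\Z^N$.
For $g=(g_1,\dots,g_N)\in\Z^N$ we put $\lvert g\rvert=\max_i\lvert g_i\rvert$.
Throughout, $A$ is a UHF algebra, $\tau$ is its tracial state,
$\lVert x\rVert_2=\tau(x^*x)^{1/2}$, and
$A_1\subset A_2\subset\cdots$ are unital full matrix subalgebras
with dense union.
We say that $A$ is of infinite type when $A\cong A\otimes A$.
In that case $A\cong\bigotimes_{\N}A$,
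as one sees from the supernatural numbers.

\begin{df}
Let $\alpha:\Z^N\curvearrowright A$ and $\beta:\Z^N\curvearrowright B$
be actions on UHF algebras.
\begin{enumerate}
\item We call $\alpha$ strongly outer if, for every $g\neq0$,
the extension of $\alpha_g$ to the factor $\pi_\tau(A)''$ is not inner.
\item An approximate coboundary for $\alpha$ is a family $(u_g)_g$ of the form
$u_g=\lim_nv_n\alpha_g(v_n^*)$, where the $v_n$ are unitaries of $A$.
It satisfies the cocycle identity $u_g\alpha_g(u_h)=u_{g+h}$,
so $\alpha^u_g=\Ad u_g\circ\alpha_g$ is an action.
\item We call $\alpha$ strongly cocycle conjugate to $\beta$ if
$\alpha^u$ is conjugate to $\beta$ for some approximate coboundary $u$.
\end{enumerate}
\end{df}

Fix a free ultrafilter $\omega$ on $\N$, and set
\[
A^\omega=\ell^\infty(\N,A)\big/
\{(x_n)_n\mid\lim\nolimits_\omega\lVert x_n\rVert=0\},\qquad
A_\omega=A^\omega\cap A'.
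\]
The trace $\tau$ and any action $\alpha:\Z^N\curvearrowright A$
extend to these algebras, and we keep the same letters.
The set $J=\{x\in A_\omega\mid\lVert x\rVert_2=0\}$
is a closed $\alpha$-invariant ideal of $A_\omega$.
The elements $\alpha_g(x)$ are called the translates of $x$.

We use the following textbook facts.
Contractions, positive contractions, projections and unitaries
of an ultraproduct are represented by sequences of the same kind.
A given number of projections with sufficiently small pairwise products
are close to mutually orthogonal projections.
Every closed ideal of a $C^*$-algebra has a quasicentral approximate unit.

The first two lemmas are Kirchberg's $\ep$-test
(see \cite[Lemma 3.1]{KR}) and Ocneanu's fast reindexation \cite{O}.

\begin{lem}\label{test}
Consider finitely many unknowns, each ranging over the contractions,
the positive contractions or the projections of $A_\omega$.
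Consider countably many equations $P=0$ or $\tau(P)=0$,
where $P$ is a $*$-polynomial in translates of the unknowns
and in given elements of $A^\omega$.
If any finitely many of the equations can be solved
with arbitrarily small error, then all of them have a common exact solution.
\end{lem}
\begin{proof}
Add the equations saying that the unknowns commute with
a countable dense subset of $A$.
Enumerate the equations and fix representatives of the given elements.
For each $k$, represent a solution of the first $k$ equations
with error less than $1/k$ by sequences of the required kind.
The set $Y_k$ of coordinates $n\geq k$
at which these errors are less than $1/k$ belongs to $\omega$.
At the coordinate $n$ use the $k$-th solution,
where $k$ is largest with $n\in Y_k$, and use $0$ if there is no such $k$.
\end{proof}

\begin{lem}\label{copy}
Let $C,D\subset A_\omega$ be separable unital $C^*$-subalgebras,
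with $C$ invariant under $\alpha$.
There is a unital equivariant homomorphism $\rho:C\to A_\omega\cap D'$
such that $\tau(x\rho(y))=\tau(x)\tau(y)$ for all $x\in D$ and $y\in C$.
\end{lem}
\begin{proof}
Choose a separable unital invariant $C^*$-subalgebra
$\tilde C\subset\ell^\infty(\N,A)$ whose image is $C$.
If $(y_k)_k\in\tilde C$ represents $y$ and $a\in A$, then
\[
\lim_{k\to\omega}\lVert y_k\rVert=\lVert y\rVert,\quad
\lim_{k\to\omega}\lVert[a,y_k]\rVert=0,\quad
\lim_{k\to\omega}\tau(ay_k)=\tau(a)\tau(y).
\]
The last equality holds because $a\mapsto\tau(ay)$ is a tracial functional,
hence a multiple of $\tau$.
Fix dense sequences in $\tilde C$, $A$ and $D$,
and representatives for the last one.
Choose an index $k(n)$ at which the three limits are attained within $1/n$
for the first $n$ elements of $\tilde C$,
with $a$ running over the first $n$ elements of $A$
and the $n$-th coordinates of the first $n$ elements of $D$.
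Then $\rho(y)=(y_{k(n)})_n$ is well defined by the first limit,
and has the required properties by the other two.
\end{proof}

We refer to $\rho(y)$ as a copy of $y$ independent of $D$.
Part (2) of the next lemma is Sato's property (SI) \cite{S},
which for a UHF algebra amounts to comparing ranks of matrices.

\begin{lem}\label{matrix}
\begin{enumerate}
\item The projections of $A_\omega$ span a dense subspace.
For a positive contraction $y\in A_\omega$ and $0<t<1$,
there is a projection $q\in A_\omega$ commuting with $y$
such that $tq\leq y\leq q+t(1-q)$.
\item If $d,f\in A_\omega$ are positive contractions with
$\tau(d)=0$ and $\tau(f^2)=\tau(f)>0$,
then there is $v\in A_\omega$ with $v^*v=d$ and $fv=v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(x_n)_n$ represent an element of $A_\omega$.
Averaging over the unitary group of $A_k$ shows that
$\lim_\omega\dist(x_n,A\cap A_k')=0$ for each $k$.
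Hence any finite subset of $A_\omega$ lies in an ultraproduct
$\prod_\omega D_n\subset A_\omega$ of full matrix algebras
$D_n=A_{l(n)}\cap A_{k(n)}'$,
where $k(n)\to\infty$ slowly along $\omega$ and $l(n)$ is large.
The spectral theorem in $D_n$ now gives (1).
Moreover, if $p,q\in A_\omega$ are projections with $\tau(p)<\tau(q)$,
then comparing ranks in $D_n$ gives $w\in A_\omega$
with $w^*w=p$ and $ww^*\leq q$.

For (2), let $p$ and $q$ be given by (1) for $(d,t)$ and $(f,1-t)$,
respectively.
Then $\tau(p)=0$.
Also $\tau(q)>0$, since otherwise $\tau(f^2)\leq(1-t)\tau(f)$.
With $w$ as above, $v=wd^{1/2}$ satisfies
$\lVert v^*v-d\rVert\leq t$ and $\lVert fv-v\rVert\leq t$.
Let $t\to0$ and apply Lemma \ref{test}.
\end{proof}

\section{Rohlin type theorem}

In this section $\alpha$ is a strongly outer action of $\Z^N$
on a UHF algebra $A$, not necessarily of infinite type.
We show that the unit of $A_\omega$ is covered by $6^N$ commuting towers
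of any prescribed size (Theorem \ref{Rohlin}).

We begin with a tower of small positive trace.
The first paragraph of the proof is Connes's argument that
centrally trivial automorphisms of the AFD II$_1$ factor are inner \cite{C}.

\begin{lem}\label{small}
For any finite set $K\subset\Z^N\setminus\{0\}$ and $\ep>0$,
there is a projection $q\in A_\omega$ such that
$\tau(q)>0$ and $\lVert q\alpha_g(q)\rVert<\ep$ for all $g\in K$.
\end{lem}
\begin{proof}
Fix $g\neq0$, and suppose that $\alpha_g(x)-x\in J$ for all $x\in A_\omega$.
Then for some $k$ we have $\lVert\alpha_g(u)u^*-1\rVert_2\leq1/2$
for all unitaries $u\in A\cap A_k'$,
since a sequence of counterexamples would be central.
Let $b\in\pi_\tau(A)''$ be the element of least $\lVert\cdot\rVert_2$
in the $\lVert\cdot\rVert_2$-closed convex hull
of these elements $\alpha_g(u)u^*$.
Then $b\neq0$, and by uniqueness $\alpha_g(u)bu^*=b$ for all such $u$.
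Take matrix units $(E_{st})$ of $A_k$,
and choose $s,t$ with $\alpha_g(E_{ss})bE_{tt}\neq0$.
The element $b'=\sum_j\alpha_g(E_{js})bE_{tj}$ is nonzero,
and $\alpha_g(x)b'=b'x$ holds for $x\in A_k$ and for $x\in A\cap A_k'$,
hence for all $x\in A$.
As $\pi_\tau(A)''$ is a factor, $b'$ is a multiple of a unitary.
This contradicts strong outerness.

By Lemma \ref{matrix} (1) there is therefore a projection $p\in A_\omega$
with $\alpha_g(p)-p\notin J$.
Put $y=p-p\alpha_g(p)p$ and
$\delta=\tau(y)/2=\lVert\alpha_g(p)-p\rVert_2^2/4>0$.
Let $q$ be the projection given by Lemma \ref{matrix} (1) for $(y,\delta)$.
Then $\tau(q)\geq\delta$, $q\leq p$ and
\[
q\alpha_g(q)q\leq q\alpha_g(p)q=q-qyq\leq(1-\delta)q.
\]
So for each $g\neq0$ we have a projection $q$ of positive trace
with $\lVert q\alpha_g(q)\rVert<1$.

If $q,q'$ are projections and $\rho(q')$ is a copy of $q'$
independent of the translates of $q$,
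then $q''=q\rho(q')$ is a projection of trace $\tau(q)\tau(q')$, and
\[
\lVert q''\alpha_h(q'')\rVert\leq
\lVert q\alpha_h(q)\rVert\,\lVert q'\alpha_h(q')\rVert
\quad\text{for all }h\in\Z^N.
\]
It remains to multiply sufficiently many independent copies
of the projections found for each $g\in K$.
\end{proof}

The next lemma is a form of the Rohlin lemma of Connes and Ocneanu \cite{C,O}.
Its last step is the usual way of lifting relations modulo $J$
(see \cite{KR,Sz3}).

\begin{lem}\label{large}
Let $R\in\N$ and $\Gamma=(\Z/R\Z)^N$.
There are mutually orthogonal positive contractions
$(f_\nu)_{\nu\in\Gamma}$ in $A_\omega$ such that
\[
\alpha_g(f_\nu)=f_{\nu+g}\quad\text{and}\quad
\tau(f_\nu^2)=\tau(f_\nu)=R^{-N}
\]
for all $g\in\Z^N$ and $\nu\in\Gamma$.
\end{lem}
\begin{proof}
For a family $P=(P_\nu)_{\nu\in\Gamma}$
of mutually orthogonal projections in $A_\omega$, put
\[
\mu_i(P)=\sum_\nu\tau(\alpha_{\xi_i}(P_\nu)P_{\nu+\xi_i}),
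\quad\text{so that}\quad
0\leq\mu_i(P)\leq\sum_\nu\tau(P_\nu)\leq1.
\]
Let $\mu$ be the supremum of $\min_i\mu_i(P)$ over all such $P$.
We claim that $\mu=1$.

Let $0<\delta<1$, choose $k\in\N$ with $(1-1/k)^2\geq1-\delta$,
and put $K=\{0,\dots,k-1\}^N$.
By Lemma \ref{small} there are a projection $q$ of positive trace and
mutually orthogonal projections $(q_g)_{g\in K}$ in $A_\omega$
with $\lVert q_g-\alpha_g(q)\rVert<1/(2k)$.
Then $\tau(q_g)=\tau(q)$, and
$\tau(\alpha_{\xi_i}(q_g)q_{g+\xi_i})\geq(1-1/k)\tau(q)$
whenever $g,g+\xi_i\in K$.
Let $p_\nu$ be the sum of the $q_g$ with $g$ in the class $\nu$,
and put $e=\sum_\nu p_\nu$ and $t=\tau(e)>0$.
Since the trace of a product of two positive elements is nonnegative,
we get $\tau(\alpha_{\xi_i}(e)e)\geq\mu_i(p)\geq(1-\delta)t$, and so
\[
\tau(\alpha_{\xi_i}(1-e)(1-e))=1-2t+\tau(\alpha_{\xi_i}(e)e)
\geq1-(1+\delta)t.
\]
Now take any family $P$ as above, and replace it by a copy independent of
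the $C^*$-algebra generated by $1$ and the translates of the $p_\nu$.
This does not change $\mu_i(P)$.
The projections $P'_\nu=p_\nu+(1-e)P_\nu$ are mutually orthogonal.
Dropping the cross terms, we obtain
\begin{align*}
\mu_i(P')&\geq\mu_i(p)+\tau(\alpha_{\xi_i}(1-e)(1-e))\,\mu_i(P)\\
&\geq(1-\delta)t+(1-(1+\delta)t)\min_j\mu_j(P).
\end{align*}
Hence $\mu\geq(1-\delta)t+(1-(1+\delta)t)\mu$,
that is, $\mu\geq(1-\delta)/(1+\delta)$.
The claim follows.

By Lemma \ref{test} there is a family $P$ with $\mu_i(P)=1$ for all $i$.
Then $\sum_\nu\tau(P_\nu)=1$, and the elements
$x_{i,\nu}=\alpha_{\xi_i}(P_\nu)-P_{\nu+\xi_i}$ lie in $J$,
because $\sum_\nu\lVert x_{i,\nu}\rVert_2^2=2-2\mu_i(P)=0$.
Take an approximate unit of $J$ which is quasicentral in $A_\omega$,
and average its translates over $\{0,\dots,k-1\}^N$.
The result is again such an approximate unit,
and it is fixed by each $\alpha_{\xi_i}$ within $2/k$.
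As $k$ is arbitrary, Lemma \ref{test} gives
an $\alpha$-invariant positive contraction $h\in J$
which commutes with all $P_\nu$ and satisfies $(1-h)x_{i,\nu}=0$.
Put $f_\nu=(1-h)P_\nu$.
\end{proof}

By a \emph{tower of height $n$ in direction $i$} we mean
mutually orthogonal positive contractions $(f_j)_{j\in\Z/n\Z}$ in $A_\omega$
with $\alpha_g(f_j)=f_{j+g_i}$ for all $g\in\Z^N$.
We next move the part of the unit missed by a tower into each of its levels.
The averaging is the one used in \cite[Lemma 4.4]{M} and \cite{MS}.

\begin{lem}\label{remainder}
For any $i$ and $L\in\N$,
there are a tower $(f_j)_j$ of height $L$ in direction $i$
and elements $(s_j)_{j\in\Z/L\Z}$ of $A_\omega$ such that, for all $j$ and $g$,
\[
s_j^*s_j=1-\sum_kf_k,\qquad f_js_j=s_j,\qquad\alpha_g(s_j)=s_{j+g_i}.
\]
\end{lem}
\begin{proof}
Let $R$ be a multiple of $L$, and take $(f'_\nu)_\nu$ from Lemma \ref{large}.
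The element $d=1-\sum_\nu f'_\nu$ is $\alpha$-invariant and $\tau(d)=0$.
Lemma \ref{matrix} (2) gives $v$ with $v^*v=d$ and $f'_0v=v$.
Thus $\alpha_g(v)^*\alpha_h(v)$ equals $d$ if $g=h$,
and vanishes if $g-h\notin R\Z^N$.
Let $K_j$ be the set of $g\in\{0,\dots,R-1\}^N$ with $g_i\equiv j\pmod L$.
It has $R^N/L$ elements. Put
\[
f_j=\sum_{g\in K_j}\alpha_g(f'_0),\qquad
s_j=(L/R^N)^{1/2}\sum_{g\in K_j}\alpha_g(v).
\]
Then $(f_j)_j$ is a tower and the first two relations hold.
If $g$ is one of the generators $\xi_1,\dots,\xi_N$,
each of the sets $K_j+g$ and $K_{j+g_i}$
has at most $R^{N-1}$ elements outside the other.
Hence $\lVert\alpha_g(s_j)-s_{j+g_i}\rVert\leq2(L/R)^{1/2}$.
Let $R\to\infty$ and apply Lemma \ref{test} to the unknowns $f_j,s_j$.
\end{proof}

The following lemma bounds a relative version of the Rohlin dimension
with commuting towers of \cite{HWZ}.
The statement is due to Szab\'o \cite[Section 2]{Sz3},
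who finds the towers in a dimension drop algebra by means of \cite{RW}.
We give formulas for them instead.
The perturbation of eigenvalues is Kishimoto's idea \cite{K95,K96}.

\begin{lem}\label{three}
For any $i$ and $n\in\N$, there are towers $(a_j)_j$, $(b_j)_j$, $(c_j)_j$
in direction $i$, of heights $n$, $n$, $n+1$,
whose members all commute and add up to $1$.
\end{lem}
\begin{proof}
Take $L\in\N$ with $L\equiv n\pmod{n(n+1)}$,
so that $n$ divides $L$ and $n+1$ divides $L+1$.
Let $f_j,s_j$ be as in Lemma \ref{remainder}.
Put $d=1-\sum_jf_j$, $s_\infty=d^{1/2}$ and $I=\Z/L\Z\cup\{\infty\}$.
For $j,k\neq\infty$ we have $f_js_k=\delta_{jk}s_k$, hence $ds_k=0$.
It follows that $s_j^*s_k=\delta_{jk}d$ for all $j,k\in I$.

Let $D$ be the commutative $C^*$-algebra generated by $1$ and the $f_j$,
and let $M_I$ be the algebra of $I\times I$ matrices.
Define a completely positive contraction
\[
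\Theta:D\otimes M_I\to A_\omega,\qquad
\Theta(x)=\sum_{j,k\in I}s_jx_{jk}s_k^*.
\]
Let $U\in M_I$ be the permutation matrix
which sends $j$ to $j+1$ and fixes $\infty$.
Then
\begin{equation}\label{Theta}
\Theta(x)\Theta(x')=\Theta((d\otimes1)xx'),\qquad
\alpha_g\circ\Theta=\Theta\circ(\alpha_g\otimes\Ad U^{g_i}).
\end{equation}
For $y\in D$, each $f_j$ commutes with every $s_kys_k^*$,
and so with $\Theta(y\otimes1)$.
In particular $r=\Theta(1)$ is $\alpha$-invariant and
commutes with $D$ and with the range of $\Theta$.
Moreover $d\leq r\leq1$ and $\Theta(d\otimes1)=r^2$.

The eigenvalues of $U$, with multiplicity,
are $\exp(2\pi\sqrt{-1}\,k/L)$ for $k=0,\dots,L$.
Replacing them by $\exp(2\pi\sqrt{-1}\,k/(L+1))$,
we get a unitary $V$ with $\lVert U-V\rVert\leq2\pi/L$
which is unitarily equivalent to the cyclic shift on $\C^{L+1}$.
Since $n+1$ divides $L+1$, there are projections
$(p_k)_{k\in\Z/(n+1)\Z}$ in $M_I$ with sum $1$ and $Vp_kV^*=p_{k+1}$.
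Put
\[
a_j=(1-2r)_+f_j,\qquad b_j=\Theta(f_j\otimes1),\qquad
c_k=(2r-1)_+\Theta(1\otimes p_k).
\]
Each of the three families consists of mutually orthogonal positive elements.
All of these elements commute:
$a_jc_k=0$, $a_j$ commutes with $b_k$ by the preceding paragraph,
and $b_j$ commutes with $c_k$ by \eqref{Theta}.
Again by \eqref{Theta},
$(a_j)_j$ and $(b_j)_j$ are towers of height $L$ in direction $i$, and
$\lVert\alpha_g(c_k)-c_{k+g_i}\rVert\leq4\pi/L$ for $g=\xi_1,\dots,\xi_N$.
The sum of the three families is the $\alpha$-invariant element
\[
\Sigma=(1-2r)_+(1-d)+(r-r^2)+(2r-1)_+r.
\]
We have $1-d\geq1-r$, and for $0\leq t\leq1$
\[
(1-2t)_+(1-t)+t-t^2+(2t-1)_+t=\max\{t,1-t\}^2.
\]
Hence $\Sigma\geq1/4$.
Multiply all the elements by $\Sigma^{-1}$,
and add up the $a_j$, and likewise the $b_j$,
over residue classes modulo $n$.
The required relations now hold within $16\pi/L$.
Let $L\to\infty$ and apply Lemma \ref{test}.
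\end{proof}

\begin{thm}\label{Rohlin}
Let $\alpha$ be a strongly outer action of $\Z^N$ on a UHF algebra $A$,
and let $m=6^N$.
For any $l\in\N$ there are a separable unital $\alpha$-invariant
commutative $C^*$-subalgebra $C(X)\subset A_\omega$
and positive contractions $e_1,\dots,e_m\in C(X)$ with the following properties.
\begin{enumerate}
\item For each $k$, the elements $\alpha_g(e_k)$ with $\lvert g\rvert\leq2l$
are mutually orthogonal.
\item For each $x\in X$, there are $k$ and $g$ such that
$\lvert g\rvert\leq l$ and $\alpha_g(e_k)(x)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma \ref{three} with $n=4l+1$ in each direction.
By Lemma \ref{copy} we may assume that
towers in different directions commute.
Let $C(X)$ be the $C^*$-algebra generated by all the towers.
For each direction, apply the function $t\mapsto\min\{3t,1\}$
to the six elements $a_j,b_j,c_j$ with $j\in\{0,2l+1\}$.
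Let $e_1,\dots,e_m$ be the products formed by choosing
one of these six results in each direction.

Property (1) holds because all heights exceed $4l$.
Let $x\in X$.
In direction $i$ at most three tower elements are nonzero at $x$,
so one of them is at least $1/3$ there.
Its height is at most $4l+2$, so its index is congruent to
$g_i$ or to $2l+1+g_i$ for some integer $g_i\in[-l,l]$.
This gives (2) with $g=(g_1,\dots,g_N)$.
\end{proof}

\section{Absorption and uniqueness}

In this section we show that a strongly outer action absorbs
any action on a UHF algebra which embeds unitally into $A_\omega$
(Theorem \ref{absorb}).
The uniqueness (Theorem \ref{main}) then follows by symmetry.

\begin{lem}\label{flip}
Let $\alpha:\Z^N\curvearrowright A$ and $\beta:\Z^N\curvearrowright B$
be actions on UHF algebras, and put $\gamma=\alpha\otimes\beta$.
Suppose that $\alpha$ is strongly outer and that
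$B$ embeds unitally into $A_\omega$.
For any finite set $F\subset B$ and $\ep>0$,
there is a unitary $Z\in A_\omega\otimes B$ such that
\[
\lVert\gamma_{\xi_i}(Z)-Z\rVert<\ep\quad\text{and}\quad
\dist(Z^*(1\otimes b)Z,\,A_\omega\otimes1)<\ep
\]
for all $i=1,\dots,N$ and $b\in F$.
\end{lem}
\begin{proof}
Let $m=6^N$, choose $l>\pi m/\ep$,
and take $C(X)$ and $e_1,\dots,e_m$ from Theorem \ref{Rohlin}.
By Lemma \ref{copy} there are separable unital $\alpha$-invariant
$C^*$-subalgebras $C_1,\dots,C_m$ of $A_\omega$,
commuting with each other and with $C(X)$,
and unital homomorphisms $\phi_k:B\to C_k$.
Let $D_k$ be the $C^*$-algebra generated by $C_1,\dots,C_k$, and let $D_0=\C$.
Multiplication defines a unital homomorphism
\begin{equation}\label{mult}
C(X)\otimes D_m\otimes B\to A_\omega\otimes B
\end{equation}
which intertwines $\tilde\gamma=\alpha\otimes\alpha\otimes\beta$ with $\gamma$.
We work in its domain, whose elements are functions $X\to D_m\otimes B$.
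Define $\chi:\Z^N\to[0,1]$ by
\[
\chi(g)=\min\{1,(2-\lvert g\rvert/l)_+\}.
\]

We construct unitaries $Z_k\in C(X)\otimes C_k\otimes B$
for $k=1,\dots,m$ in turn.
For $b\in F$ write
\[
b_0=1\otimes1\otimes b,\qquad
b_k=Z_k^*b_{k-1}Z_k\in C(X)\otimes D_k\otimes B.
\]
Once $Z_1,\dots,Z_{k-1}$ are defined,
choose a unital full matrix subalgebra $B_k\subset B$ so large that
\begin{equation}\label{choice}
\dist(b_{k-1},\,C(X)\otimes D_{k-1}\otimes\beta_g(B_k))<\ep/3
\end{equation}
for the finitely many $b\in F$ and $g$ with $\lvert g\rvert\leq l$.
With matrix units $(E_{st})$ of $B_k$, let
\[
\sigma_k=\sum_{s,t}\phi_k(E_{st})\otimes E_{ts}\in C_k\otimes B.
\]
This is a self-adjoint unitary, and
$\sigma_k(1\otimes y)\sigma_k=\phi_k(y)\otimes1$ for $y\in B_k$.
The projection $p_k=(1-\sigma_k)/2$ satisfies
$\exp(\pi\sqrt{-1}\,p_k)=\sigma_k$.
Put
\[
H_k=\sum_{g\in\Z^N}\chi(g)\,\alpha_g(e_k)\otimes\gamma_g(p_k),\qquad
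Z_k=\exp(\pi\sqrt{-1}\,H_k).
\]
We show that the image $Z$ of $Z_1Z_2\cdots Z_m$ under \eqref{mult}
has the required properties.

First,
\[
\tilde\gamma_{\xi_i}(H_k)-H_k=\sum_{\lvert g\rvert\leq2l}
(\chi(g-\xi_i)-\chi(g))\,\alpha_g(e_k)\otimes\gamma_g(p_k).
\]
The summands have norm at most $1/l$,
and they are mutually orthogonal by Theorem \ref{Rohlin} (1).
Hence $\lVert\tilde\gamma_{\xi_i}(Z_k)-Z_k\rVert\leq\pi/l$, and
$\lVert\gamma_{\xi_i}(Z)-Z\rVert\leq\pi m/l<\ep$.

Next, fix $b\in F$ and $x\in X$.
By Theorem \ref{Rohlin} (2) there are $k$ and $g$ with
$\lvert g\rvert\leq l$ and $\alpha_g(e_k)(x)=1$.
Then $H_k(x)=\gamma_g(p_k)$, so $Z_k(x)=\gamma_g(\sigma_k)$.
This self-adjoint unitary commutes with $D_{k-1}\otimes1$
and conjugates $1\otimes\beta_g(B_k)$ into $C_k\otimes1$.
By \eqref{choice}, $b_k(x)$ is within $\ep/3$
of an element of $D_k\otimes1$.
For $j>k$, the unitary $Z_j(x)\in C_j\otimes B$ commutes with that element.
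Therefore
\[
\dist(b_m(x),\,D_m\otimes1)<\ep/3\quad\text{for every }x\in X.
\]
Let $E$ be the conditional expectation onto $C(X)\otimes D_m\otimes1$
given by the trace of $B$.
It acts pointwise on $X$, so $\lVert b_m-E(b_m)\rVert\leq2\ep/3$.
The map \eqref{mult} sends $b_m$ to $Z^*(1\otimes b)Z$
and $E(b_m)$ into $A_\omega\otimes1$.
\end{proof}

The passage from Lemma \ref{flip} to a conjugacy is
the one-sided intertwining argument of \cite[Proposition 2.3.5]{R},
in the equivariant form of \cite[Lemma 2.1]{Sz1}.
For $B$ of infinite type, the resulting statement is
a case of \cite[Theorem D]{Sz3}.

\begin{thm}\label{absorb}
Under the hypotheses of Lemma \ref{flip},
$\gamma=\alpha\otimes\beta$ is strongly cocycle conjugate to $\alpha$.
\end{thm}
\begin{proof}
We identify $A$ with $A\otimes1$.
For any finite sets $F\subset A$, $G\subset A\otimes B$ and $\ep>0$,
there is a unitary $z\in A\otimes B$ such that
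\[
\lVert\gamma_{\xi_i}(z)-z\rVert<\ep,\qquad
\lVert[z,a]\rVert<\ep,\qquad\dist(z^*yz,A)<\ep
\]
for all $i$, $a\in F$ and $y\in G$.
Indeed, by linearity and density it suffices to treat
elements $y=a'\otimes b$ with $\lVert a'\rVert\leq1$.
Take $Z$ from Lemma \ref{flip} for the elements $b$ which occur.
Its image under the natural map $A_\omega\otimes B\to(A\otimes B)^\omega$
commutes with $A$.
Represent this image by a sequence of unitaries.
Then $\omega$-almost every term serves as $z$.

Fix dense sequences $(a_k)_k$ in $A$ and $(y_k)_k$ in $A\otimes B$.
We can now choose, successively, unitaries $z_n\in A\otimes B$
and elements $a_{n,1},\dots,a_{n,n}\in A$
so that, with $w_n=z_1z_2\cdots z_n$,
\begin{enumerate}
\item $\lVert\gamma_{\xi_i}(z_n)-z_n\rVert<2^{-n}$ for all $i$,
\item $\lVert[z_n,a]\rVert<2^{-n}$ for $a=a_k$ and $a=a_{j,k}$
with $k\leq j<n$,
\item $\lVert w_n^*y_kw_n-a_{n,k}\rVert<2^{-n}$ for $k\leq n$.
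\end{enumerate}
By (2), $\theta(a)=\lim_nw_naw_n^*$ exists for all $a\in A$
and defines an isometric homomorphism $\theta:A\to A\otimes B$.
By (2) and (3), $\lVert\theta(a_{n,k})-y_k\rVert<2^{1-n}$,
so $\theta$ is onto.
By (1), $\sum_n\lVert\gamma_g(z_n)-z_n\rVert<\infty$ for every $g\in\Z^N$,
so $u_g=\lim_nw_n\gamma_g(w_n^*)$ exists.
Finally,
\[
u_g\gamma_g(\theta(a))u_g^*=\lim_nw_n\alpha_g(a)w_n^*=\theta(\alpha_g(a)).
\]
Thus $u$ is an approximate coboundary and
$\gamma^u$ is conjugate to $\alpha$.
\end{proof}

We arrive at Matui's theorem \cite[Theorem 5.4]{M}.

\begin{thm}\label{main}
If $\alpha$ and $\beta$ are strongly outer actions of $\Z^N$
on a UHF algebra $A$ of infinite type,
then $\alpha$ is strongly cocycle conjugate to $\beta$.
\end{thm}
\begin{proof}
The inclusions of the successive factors of $A\cong\bigotimes_\N A$
define a unital embedding of $A$ into $A_\omega$.
So Theorem \ref{absorb} applies to $\gamma=\alpha\otimes\beta$
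with the two tensor factors in either order.
It gives approximate coboundaries
\[
u_g=\lim_nw_n\gamma_g(w_n^*),\qquad u'_g=\lim_nw'_n\gamma_g(w_n'^*)
\]
such that $\gamma^u$ is conjugate to $\alpha$
and $\gamma^{u'}$ is conjugate to $\beta$.
Put $v_n=w'_nw_n^*$.
Since $w_n^*u_g\gamma_g(w_n)\to1$, we have
\[
v_n\gamma^u_g(v_n^*)
=w'_n\bigl(w_n^*u_g\gamma_g(w_n)\bigr)\gamma_g(w_n'^*)u_g^*
\longrightarrow u'_gu_g^*.
\]
Hence $(u'_gu_g^*)_g$ is an approximate coboundary for $\gamma^u$,
and it perturbs $\gamma^u$ to $\gamma^{u'}$.
Transporting it to $A$ by the conjugacy between $\gamma^u$ and $\alpha$,
we obtain an approximate coboundary for $\alpha$
whose perturbed action is conjugate to $\beta$.
\end{proof}

\end{document}
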